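# Static Prices in Matroid Markets: Beyond Half of the Optimal Welfare

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a seller who posts one price per item, after which buyers arrive in an adversarial order and take their favorite remaining bundles. When valuations are matroid rank functions, standard prices secure half of the optimal welfare, and no prices can always secure more than two thirds. To our knowledge, the only published improvement on one half is a guarantee of about 0.51 for unit-demand buyers. We show that static prices secure 0.594 of the optimal welfare for any number of buyers with arbitrary matroids. The prices are computed deterministically in polynomial time, and they leave no ties to break. In a market replicated $k$ times, the guarantee is at least $1-1/e-1/(2k)$. The prices come from balancing a periodic water-filling process and cutting out one period.

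## 1 Introduction

Many sellers announce their prices once and then serve customers as they come. Such a seller may know a great deal about demand, but she controls neither the order of arrival nor the choices of indifferent customers. Market-clearing prices do not solve her problem, because a buyer with several favorite bundles may take the one that a later buyer needs (Cohen-Addad et al., 2016; Hsu et al., 2016).

We ask how much welfare fixed prices can guarantee when valuations are matroid rank functions. These are the submodular valuations in which each additional item is worth either zero or one. They describe, for example, a student who needs three courses from a list, at most one in each time slot. A small example shows what prices can and cannot do.

**Example 1.** There are two items, $a$ and $b$, and two buyers who want one item each. The first accepts either item, and the second accepts only $a$. If $a$ is cheaper and the first buyer arrives first, only one item is sold. If $b$ is cheaper, both are sold in either order.

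Now take three items and three buyers, who accept $\{a,b\}$, $\{b,c\}$ and $\{c,a\}$. All three can be served. By symmetry, suppose that $a$ is cheapest and $c$ is most expensive. If the buyer who accepts $\{a,b\}$ arrives last, both of her items are gone. Thus prices cannot guarantee more than $2/3$ of the optimum (Cohen-Addad et al., 2016).

Half of the optimum is attainable in every market we consider (Feldman, Gravin and Lucier, 2015). Going further is difficult because the arrival order is chosen after the prices are seen. Even for unit-demand buyers, ranking the items uniformly at random can yield only $1/2+o(1)$. Eden, Feige and Feldman (2022), who proved this, also found a ranking that guarantees slightly more than $0.51$ in the unit-demand case. We are not aware of a published guarantee above $1/2$ for general matroids.

Our main result (Theorem 1) is a guarantee of $0.594$ for every matroid rank market. It closes more than half of the gap between $1/2$ and $2/3$. It also improves the published bound for unit-demand buyers, although it does not determine the optimal constant. Our second result (Theorem 2) shows that the guarantee approaches $1-1/e\approx0.632$ as a market is replicated.

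To describe the idea, think of each unit-demand buyer as a vessel. Each item pours one unit of water into the emptiest vessels that accept it. If the items could be ordered so that all vessels started empty and ended exactly full, a standard accounting argument would give $1-1/e$. Such an order need not exist. We therefore let the items pour over and over in a fixed cyclic order, and use an auction to find a steady state in which every vessel rises by one unit per round. We then select the pours whose heights fall in a window of length one. Each item is selected exactly once, and the times of the selected pours rank the items. All of the loss relative to $1-1/e$ comes from pours that cross the edge of the window, and we bound it by averaging over the window's position.

Section 2 presents the model. Section 3 constructs the prices and states the main result. Section 4 treats large markets, and Section 5 concludes. All proofs are in the appendix.

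### 1.1 Related Literature

Feldman, Gravin and Lucier (2015) show that static prices obtain half of the optimal welfare for XOS valuations, a class that contains ours. Cohen-Addad et al. (2016) give the $2/3$ upper bound, and show that prices revised between arrivals are optimal for unit-demand buyers. Berger, Eden and Feldman (2020) and Bérczi, Kakimura and Kobayashi (2021) extend optimal pricing to certain markets with few buyers. The latter paper studies two buyers with matroid rank valuations.

Closest to us is Eden, Feige and Feldman (2022), who call the unit-demand case *max-min greedy matching*. Their general bound uses path covers of the bipartite graph, and they obtain $5/9$ for regular and for Hamiltonian graphs. Chan, Tang and Xue (2024) study the adversary's computational problem and a fractional variant. Our construction does not use a graph, which allows it to cover all matroids.

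We borrow three tools. Water-filling comes from online matching (Kalyanasundaram and Pruhs, 2000), and Hathcock et al. (2024) develop it for submodular constraints. Dividing each sale by an exponential rule is the method that Devanur, Jain and Kleinberg (2013) use to analyze the algorithm of Karp, Vazirani and Vazirani (1990). Our balancing step is an auction in the style of Kelso and Crawford (1982) and Demange, Gale and Sotomayor (1986). We add the periodic schedule and the window, which together produce a single ranking that works for all arrival orders.

## 2 A Model of Static Pricing

There is a finite set of items, $W$, and a finite set of buyers. The value of a bundle to buyer $u$ is its rank in a matroid $M_u$ on $W$. The seller knows the valuations through rank oracles.

**Prices and arrivals.** The seller posts a price for each item. Buyers then arrive one at a time, in an order that may depend on the prices. Each takes a bundle of remaining items that maximizes value minus price. *Welfare* is the total value of the bundles taken.

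**The optimum.** Let $n$ be the largest welfare of any allocation, and assume $n\ge1$. We use the matroid union theorem (see Schrijver, 2003, Chapter 42), which states that
$$
n=\min_{X\subseteq W}\Big(|W\setminus X|+\sum_u \operatorname{rank}_{M_u}(X)\Big). \tag{1}
$$
Moreover, pairwise disjoint sets $I_u$, independent in $M_u$ and of total size $n$, can be found in polynomial time. Fix such sets, and label the items of their union $V=\{1,\dots,n\}$.

**The reduced market.** Let $U$ be the set of buyers with $I_u\neq\emptyset$, so $|U|\le n$. For $u\in U$, let $k_u=|I_u|$ and define
$$
r_u(X)=\min\{k_u,\ \operatorname{rank}_{M_u}(X)\},\qquad X\subseteq V .
$$
This is the rank function of a matroid on $V$ with basis $I_u$. We say that $X$ *spans* $v$ for $u$ if $r_u(X\cup\{v\})=r_u(X)$. The reduced market is used only to construct and analyze the prices. Buyers keep their original valuations.

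**Rankings.** A *ranking* is a linear order on $V$. We implement it by giving the items of $V$ distinct prices in $(0,1)$, increasing along the ranking, and giving every other item the price $2$. The next lemma contains everything we need about buyers' behavior.

**Lemma 1.** *Under these prices, every buyer has a unique demanded bundle, and welfare equals the number of items sold. For every arrival order there are pairwise disjoint sets $\Phi_u$, $u\in U$, of sold items with the following property.*

> *(S) If $z\in V$ is never sold, then the items of $\Phi_u$ ranked before $z$ span $z$ for $u$.*

## 3 The Window Prices

We define a periodic schedule in Section 3.1 and balance it in Section 3.2. In Section 3.3 we turn it into a ranking.

### 3.1 Periodic Schedules

A *pour* is a pair $(v,\ell)\in V\times\mathbb Z$, read as item $v$ in round $\ell$. Pours are ordered in time, first by round and then by item label. A *schedule* is a vector $h\in\mathbb R^V$. It gives the pour $(v,\ell)$ the *height* $h_v+\ell$.

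**Definition 1.** The pour $(v,\ell)$ is *active for buyer $u$ at level $t\in\mathbb R$* if its height is at least $t$, and the items of the earlier pours of height at least $t$ do not span $v$ for $u$.

In words, the buyer scans the pours that reach level $t$ in time order and selects a basis greedily. For a unit-demand buyer, the active pour is the first acceptable one that reaches the level.

For $v,w\in V$, let $d_{vw}=h_v-h_w+\mathbf 1[w\ge v]$. Define the *share* of $u$ in $v$, and the *load* of $v$, by
$$
x_{uv}=\min\big\{d\ge0:\ \{w:d_{vw}\le d\}\text{ spans }v\text{ for }u\big\},
\qquad
m_v=\sum_{u\in U}x_{uv}. \tag{2}
$$
Since $d_{vv}=1$, shares are well defined and lie in $[0,1]$.

**Lemma 2.** *For every schedule and every $u\in U$:*

1. *The pour $(v,\ell)$ is active for $u$ exactly at the levels in $(h_v+\ell-x_{uv},\ h_v+\ell]$.*
2. *Exactly $k_u$ pours are active for $u$ at each level, and $\sum_v x_{uv}=k_u$. Hence $\sum_v m_v=n$.*
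3. *Lowering $h_v$ by $\eta>0$ lowers $x_{uv}$ by at most $\eta$, and does not lower $x_{uw}$ for any $w\ne v$.*

### 3.2 Balancing the Schedule

The average load is one. We would like every load to be close to one, and part 3 of Lemma 2 suggests an auction.

**Balancing Algorithm.** Fix $\varepsilon>0$ and let $\eta=\varepsilon/n$. Start from $h=0$. While some item has $m_v>1+\varepsilon$, lower $h_v$ by $\eta$.

**Proposition 1.** *The balancing algorithm stops after at most $n^3/\varepsilon$ steps. At that point $m_v\le1+\varepsilon$ for every $v$.*

This is the only step that uses the disjointness of the bases $I_u$.

### 3.3 Cutting a Window

Fix $\theta\in\mathbb R$. Each item $v$ has exactly one pour with height in $(\theta,\theta+1]$. Call it the *selected* pour of $v$, and write its height as $\theta+s_v$, where $s_v\in(0,1]$. The *window ranking* $\pi_\theta$ orders the items by the times of their selected pours. This order can differ from the order of the numbers $s_v$.

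To illustrate, label $a$ as item 1 and $b$ as item 2 in the first market of Example 1. The schedule $h=(-1,0)$ gives both items load one. Every window selects item 2 in some round and item 1 in the next. So $b$ is ranked first, as it should be.

To evaluate the ranking, fix $\beta\in[1/e,1)$ and let
$$
Y(s)=\min\{1,\beta e^{s}\},\qquad s\in[0,1].
$$
The function $Y$ enters only the analysis and the choice of $\theta$. Let $E_u=\{v:s_v\le x_{uv}\}$. These are the items whose selected pours are active for $u$ just above the bottom of the window. Define
$$
\Psi(\theta)=\sum_{u\in U}\ \sum_{v\in E_u}\Big[Y(s_v+1-x_{uv})-(1-x_{uv})\,Y(s_v)\Big]. \tag{3}
$$

**Proposition 2.** *Suppose that all loads are at most $1+\varepsilon$. Under the ranking $\pi_\theta$, every arrival order yields welfare at least $\Psi(\theta)/(1+\varepsilon)$.*

The bound does not depend on the arrival order. We may therefore average it over $\theta$ and then fix one good window, even though the adversary sees the window we choose.

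If $\theta$ is uniform on $[0,1)$, each $s_v$ is uniform on $(0,1]$. Hence
$$
\int_0^1\Psi(\theta)\,d\theta=\sum_{u,v}H(x_{uv}),
\qquad
H(x)=\int_{1-x}^1Y(s)\,ds-(1-x)\int_0^xY(s)\,ds. \tag{4}
$$
The shares sum to $n$, so it remains to compare $H(x)$ with $x$.

**Lemma 3.** *Let $x\in[0,1]$.*

1. *If $\beta=0.406$, then $H(x)\ge0.594\,x$.*
2. *If $\beta=1/e$, then $H(x)\ge(1-1/e)\,x-x^2/2$.*

**Theorem 1.** *In every market with matroid rank valuations, there are static item prices under which every arrival order yields at least $0.594$ of the optimal welfare. Under these prices each buyer's demanded bundle is unique. The prices can be computed deterministically in polynomial time with rank oracles.*

**Corollary 1 (Revenue).** *For every $\delta\in(0,1)$, there are static prices whose revenue under every arrival order is at least $0.594\,(1-\delta)$ times the optimal welfare.*

**Corollary 2 (Max-min greedy matching).** *Let $G$ be a bipartite graph with a perfect matching of size $n$. One side can be ranked in polynomial time so that the following holds. If the vertices of the other side arrive in any order, and each takes its first unmatched neighbor, then at least $0.594\,n$ pairs are formed.*

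## 4 Large Markets

By Lemma 3, our bound falls short of $1-1/e$ only because shares can be large. Replicating the market makes them small.

The *$k$-fold replica* of a market has $k$ units of each item and $k$ copies of each buyer. A buyer's value for a set of units is her original value for the set of items that they represent. Different units of an item may have different prices.

**Theorem 2.** *In the $k$-fold replica of any matroid rank market, there are static prices under which every arrival order yields at least a*
$$
1-\frac1e-\frac1{2k}
$$
*fraction of the optimal welfare.*

The error term does not depend on the number of buyers, the number of items, or the matroids.

## 5 Discussion

We have shown that prices posted once guarantee well over half of the optimal welfare for all matroid rank valuations. Two questions remain open here.

First, *what is the optimal constant?* Theorem 1 and Example 1 place it between $0.594$ and $2/3$. Our proof works for any labeling of the items. A labeling chosen so that few large shares cross the edge of the window would improve the bound, and might give $1-1/e$ without replication.

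Second, *does a similar guarantee hold for all gross substitutes valuations?* We rely on marginal values being zero or one, since this lets prices implement any ranking. With general values, price differences must also overcome differences in value, and our argument does not apply.

## References

Bérczi, K., N. Kakimura, and Y. Kobayashi (2021). Market pricing for matroid rank valuations. *SIAM Journal on Discrete Mathematics* 35.

Berger, B., A. Eden, and M. Feldman (2020). On the power and limits of dynamic pricing in combinatorial markets. *WINE*.

Chan, T.-H. H., Z. G. Tang, and Q. Xue (2024). Max-min greedy matching problem: Hardness for the adversary and fractional variant. *Theoretical Computer Science*.

Cohen-Addad, V., A. Eden, M. Feldman, and A. Fiat (2016). The invisible hand of dynamic market pricing. *EC*.

Demange, G., D. Gale, and M. Sotomayor (1986). Multi-item auctions. *Journal of Political Economy* 94.

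Devanur, N. R., K. Jain, and R. D. Kleinberg (2013). Randomized primal-dual analysis of RANKING for online bipartite matching. *SODA*.

Eden, A., U. Feige, and M. Feldman (2022). Max-min greedy matching. *Theory of Computing* 18.

Feldman, M., N. Gravin, and B. Lucier (2015). Combinatorial auctions via posted prices. *SODA*.

Hathcock, D., B. Jin, K. Patton, S. Sarkar, and M. Zlatin (2024). The online submodular assignment problem. *FOCS*.

Hsu, J., J. Morgenstern, R. Rogers, A. Roth, and R. Vohra (2016). Do prices coordinate markets? *STOC*.

Kalyanasundaram, B., and K. Pruhs (2000). An optimal deterministic algorithm for online $b$-matching. *Theoretical Computer Science* 233.

Karp, R. M., U. V. Vazirani, and V. V. Vazirani (1990). An optimal algorithm for on-line bipartite matching. *STOC*.

Kelso, A. S., and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. *Econometrica* 50.

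Schrijver, A. (2003). *Combinatorial Optimization: Polyhedra and Efficiency*. Springer.

## Appendix A: Proofs

**Proof of Lemma 1.** No buyer takes an item priced at $2$. Prices are positive, so a demanded bundle is independent in $M_u$. Prices in $V$ are below one, so the bundle is a basis of the remaining items of $V$. It is a cheapest such basis. Since prices are distinct, it is the unique basis found by scanning these items greedily in ranking order. In particular, each sold item adds one to welfare.

Let $\Phi_u$ consist of the first $k_u$ items that $u$ buys, in ranking order, or of all of them if she buys fewer. Suppose $z\in V$ is never sold. It was available to $u$, so it lies in the $M_u$-span of the items she bought that precede it.

If there are at most $k_u$ such items, they all belong to $\Phi_u$, and they span $z$ under $r_u$ as well. Otherwise $\Phi_u$ consists of $k_u$ independent items that precede $z$, and these span all of $V$ under $r_u$. ∎

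**Proof of Lemma 2.** *Part 1.* Among the pours of $w$ that precede $(v,\ell)$, the highest is in round $\ell$ if $w<v$, and in round $\ell-1$ otherwise. Its height is $h_v+\ell-d_{vw}$.

Consider the level $t=h_v+\ell-d$, where $d\ge0$. The items of the earlier pours that reach $t$ are then exactly $\{w:d_{vw}\le d\}$. By (2), they fail to span $v$ if and only if $d<x_{uv}$.

*Part 2.* The pours of height at least $t$ have a first element in time, and they include pours of every item. A greedy scan of them selects a basis, which has $k_u$ elements.

By part 1, the integer translates of an interval of length $x_{uv}$ are the activity intervals of item $v$. Integrating the number of active pours over $t\in[0,1)$ therefore gives $\sum_v x_{uv}=k_u$.

*Part 3.* The share $x_{uv}$ is nondecreasing in the numbers $d_{vw}$, and it falls by at most $\eta$ if each of them falls by at most $\eta$. Lowering $h_v$ by $\eta$ lowers each $d_{vw}$ by at most $\eta$. For $w\ne v$, it raises $d_{wv}$ and leaves the other numbers $d_{ww'}$ unchanged. ∎

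**Proof of Proposition 1.** Since $|U|\le n$, a step on $v$ lowers $m_v$ by at most $n\eta=\varepsilon$, and it lowers no other load. So every item that has ever been lowered has load strictly above one. The loads sum to $n$, so some item is never lowered, and $\max_v h_v=0$ throughout.

We claim that consecutive values among the $h_v$ never differ by more than one. Suppose otherwise. Then there is a nonempty proper subset $Z\subset V$ with
$$
h_w>h_z+1\qquad\text{for all } z\in Z,\ w\notin Z .
$$
Every item of $Z$ has been lowered, so $\sum_{z\in Z}m_z>|Z|$.

Fix $u\in U$ and a level $t$. If a pour $(z,\ell)$ with $z\in Z$ reaches $t$, then for every $w\notin Z$ the earlier pour $(w,\ell-1)$ reaches $t$ too. Thus the item of an active pour from $Z$ is not spanned by $V\setminus Z$ together with the items of the earlier active pours from $Z$. The number of active pours from $Z$ is therefore at most
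$$
r_u(V)-r_u(V\setminus Z)\le k_u-|I_u\setminus Z|=|I_u\cap Z| .
$$
Integrating over $t\in[0,1)$ gives $\sum_{z\in Z}x_{uz}\le|I_u\cap Z|$. Summing over $u$ gives $\sum_{z\in Z}m_z\le|Z|$, a contradiction.

Hence $h_v\ge-(n-1)$ throughout. The number of steps is at most $n(n-1)/\eta\le n^3/\varepsilon$. ∎

**Proof of Proposition 2.** Fix an arrival order, and take the sets $\Phi_u$ from Lemma 1. Put $y_v=Y(s_v)$ and
$$
G_u=\sum_{v\in\Phi_u}(1-y_v)+\sum_{v\text{ sold}}x_{uv}\,y_v .
$$
The sets $\Phi_u$ are disjoint, so a sold item contributes at most $(1-y_v)+m_vy_v\le1+\varepsilon$ to $\sum_uG_u$. Unsold items contribute nothing. It therefore suffices to show that $G_u$ is at least the inner sum in (3).

Fix $u$, write $x_v=x_{uv}$ and $r=r_u$, and measure heights and levels from $\theta$. For $t\in(0,1]$, define
$$
A(t)=\{v: s_v-x_v<t\le s_v\},\qquad P(t)=\{v\in\Phi_u:s_v<t\}.
$$
By Lemma 2, $A(t)$ consists of the items whose selected pours are active for $u$ at level $t$.

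*Step 1: At most $|P(t)|$ items of $A(t)$ are unsold.*

Let $Z$ be the set of unsold items of $A(t)$. Let $P=P(t)$ and $Q=\Phi_u\setminus P$. The sets $P$, $Q$ and $Z$ are pairwise disjoint. For $v\in Q\cup Z$, let $B_v$ be the set of items of $Q\cup Z$ ranked before $v$. Write $r(v\mid B)=r(B\cup\{v\})-r(B)$.

Take $z\in Z$. The selected pours of the items of $B_z$ reach level $t$ and precede the selected pour of $z$. That pour is active, so $r(z\mid B_z)=1$. On the other hand, property (S) gives $r(z\mid P\cup B_z)=0$.

Adding the items of $Q\cup Z$ in ranking order, we obtain
$$
r(Q\cup Z)=|Z|+\sum_{q\in Q}r(q\mid B_q).
$$
Doing the same starting from $P$, and using submodularity, we obtain
$$
r(P\cup Q\cup Z)=r(P)+\sum_{q\in Q}r(q\mid P\cup B_q)\le|P|+\sum_{q\in Q}r(q\mid B_q).
$$
Since $r(Q\cup Z)\le r(P\cup Q\cup Z)$, it follows that $|Z|\le|P|$.

*Step 2: We have $|E_u|=k_u$, and every item of $E_u$ is sold.*

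For all sufficiently small $t>0$, the active pours are those whose activity interval $(b,c]$ satisfies $b\le0<c$. Such an interval has length at most one, so $c\le1$ and the pour is selected. The active pours are therefore exactly the selected pours of the items of $E_u$, and there are $k_u$ of them.

For small $t$ we also have $P(t)=\emptyset$. By Step 1, all of these items are sold.

*Step 3: For $t\in(0,1]$,*
$$
|A(t)|=\big|\{v\in E_u:\ t\le s_v+1-x_v\}\big|. \tag{5}
$$

An active pour at level $t$ that is not selected has height above one. Its height is below two, because its activity interval contains $t$ and has length at most one. So it is the next pour after the selected pour of some item $v$, and it has height $s_v+1$.

This next pour is active at $t$ if and only if $s_v+1-x_v<t$. That inequality implies $v\in E_u$. There are $k_u=|E_u|$ active pours in total, and (5) follows.

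*Step 4: Accounting.*

The function $Y$ is Lipschitz and nondecreasing. It satisfies $Y(0)=\beta$, $Y(1)=1$, and $Y'\le Y$ almost everywhere. First,
$$
\sum_{v\in\Phi_u}(1-y_v)=\int_0^1Y'(t)\,|P(t)|\,dt .
$$
Second, if $v\notin E_u$, then $s_v-x_v>0$ and
$$
x_vy_v\ge\int_{s_v-x_v}^{s_v}Y(t)\,dt\ge\int_0^1Y'(t)\,\mathbf 1[v\in A(t)]\,dt .
$$
Third, if $v\in E_u$, the last integral equals $y_v-\beta$, so
$$
x_vy_v=\int_0^1Y'(t)\,\mathbf 1[v\in A(t)]\,dt+\beta-(1-x_v)y_v .
$$

Sum the second and third relations over the sold items, which include all of $E_u$ by Step 2, and add the first. By Step 1, $|P(t)|$ plus the number of sold items of $A(t)$ is at least $|A(t)|$. Therefore
$$
G_u\ge\int_0^1Y'(t)\,|A(t)|\,dt+\sum_{v\in E_u}\big[\beta-(1-x_v)y_v\big].
$$
By (5), the integral equals $\sum_{v\in E_u}\big[Y(s_v+1-x_v)-\beta\big]$. Substituting gives the inner sum in (3). ∎

**Proof of Lemma 3.** We use the inequality $(1-x)e^x\le1$, or equivalently $(1-x)(e^x-1)\le x$. Since $Y(s)\le\beta e^s$, it gives
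$$
(1-x)\int_0^xY(s)\,ds\le\beta(1-x)(e^x-1)\le\beta x. \tag{6}
$$

*Part 2.* If $\beta=1/e$, then $\int_{1-x}^1Y=1-e^{-x}\ge x-x^2/2$. Combine this with (6).

*Part 1.* Let $\beta=0.406$ and $a=1+\ln\beta$. Then $0.09859<a<0.0986$, and $Y=1$ on $[1-a,1]$. If $x\le a$, then (6) gives $H(x)\ge(1-\beta)x$.

Suppose that $x>a$, and put $t=1-x\in[0,1-a)$. Then $\int_{1-x}^1Y=a+1-\beta e^t$. The first inequality in (6) gives
$$
H(x)-(1-\beta)x\ge a-g(t),\qquad g(t)=\beta\big(e^t+te^{1-t}-1\big)-t .
$$
We show that $g\le a$ on $[0,1-a]$. Its derivatives are
$$
g'(t)=\beta\big(e^t+(1-t)e^{1-t}\big)-1,
$$
$$
g''(t)=\beta\big(e^t-(2-t)e^{1-t}\big),\qquad g'''(t)=\beta\big(e^t+(3-t)e^{1-t}\big)>0 .
$$

*The interval $[0,0.6]$.* Since $e^{0.6}<1.823$ and $1.4\,e^{0.4}>2.08$, we have $g''(0.6)<0$. As $g''$ is increasing, $g$ is concave on this interval and lies below its tangent at $1/2$.

We have $1.0040<\tfrac32\beta\sqrt e<1.0041$. Hence
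$$
g(\tfrac12)=\tfrac32\beta\sqrt e-\beta-\tfrac12<0.0981,
\qquad
0<g'(\tfrac12)=\tfrac32\beta\sqrt e-1<0.0041 .
$$
So $g(t)<0.0981+0.00041<a$ on $[0,0.6]$.

*The interval $[0.6,1-a]$.* We have $g'(0.6)<0.406\cdot2.42-1<0$, and $g'$ is convex. So $g'$ changes sign at most once on this interval, from negative to positive. The maximum of $g$ is therefore at an endpoint.

The left endpoint was handled above. At the right endpoint, $\beta e^{1-a}=1$ gives
$$
g(1-a)=a+\beta\big((1-a)e^a-1\big)\le a .
$$
This proves that $H(x)\ge(1-\beta)x=0.594\,x$. ∎

**Proof of Theorem 1.** Compute the sets $I_u$. Run the balancing algorithm with $\varepsilon=1/(4000n)$, so that $\eta=1/(4000n^2)$. Each share can be computed from (2) with $O(n)$ rank queries, so this takes polynomial time by Proposition 1.

Take $\beta=0.406$. By (4), Lemma 3 and Lemma 2,
$$
\int_0^1\Psi(\theta)\,d\theta\ge0.594\sum_{u,v}x_{uv}=0.594\,n .
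$$

It remains to find a good window. All heights and shares are multiples of $\eta$. On each interval $(j\eta,(j+1)\eta)$, the selected pours and the sets $E_u$ are therefore constant.

By Step 2 in the proof of Proposition 2, the sum (3) has $\sum_uk_u=n$ terms. Each term is $1$-Lipschitz in $\theta$ on such an interval, because $0\le Y'\le1$. So one of the $1/\eta$ interval midpoints in $[0,1]$ has
$$
\Psi(\theta)\ge0.594\,n-n\eta=0.594\,n-\varepsilon .
$$
Evaluate $\Psi$ at all of these midpoints to within $\varepsilon$, and choose the best. The chosen $\theta$ satisfies $\Psi(\theta)\ge0.594\,n-3\varepsilon$.

Implement $\pi_\theta$ as in Section 2. By Proposition 2, every arrival order yields welfare at least
$$
\frac{0.594\,n-3\varepsilon}{1+\varepsilon}>0.594\,n-4n\varepsilon=0.594\,n-0.001 .
$$
Welfare is an integer and $0.594\,n$ is a multiple of $0.001$. So welfare is at least $0.594\,n$. Demanded bundles are unique by Lemma 1. ∎

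**Proof of Corollaries 1 and 2.** For Corollary 1, implement the same ranking with prices in $(1-\delta,1)$.

For Corollary 2, treat each arriving vertex as a buyer who values a bundle at one if it contains a neighbor, and at zero otherwise. The perfect matching is an optimal allocation, so $V$ is the entire other side. Each buyer takes her first remaining neighbor, and Theorem 1 applies. ∎

**Proof of Theorem 2.** Let the original market have optimum $n$, and let $X$ attain the minimum in (1). In the replica, units of items outside $X$ contribute at most $k|W\setminus X|$ to welfare. Units of items in $X$ contribute at most $k\sum_u\operatorname{rank}_{M_u}(X)$. So the optimum is at most $kn$. It is attained by giving the $j$-th copy of buyer $u$ the $j$-th unit of each item of $I_u$, for $j=0,\dots,k-1$. We form the reduced market from this allocation.

Let $h$ be a schedule of the original market with loads at most $1+\varepsilon$. Give the $j$-th unit of item $v$ the label $jn+v$ and the schedule entry $(h_v+j)/k$. Identify its pour in round $\ell$ with the original pour $(v,k\ell+j)$.

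This identification preserves time order and spanning, and it divides all heights by $k$. Hence each copy of $u$ has share $x_{uv}/k$ in each unit of $v$, and that unit has load $m_v\le1+\varepsilon$. The shares in the replica sum to $kn$. Their squares sum to
$$
k^2\sum_{u,v}\Big(\frac{x_{uv}}{k}\Big)^2\le\sum_{u,v}x_{uv}=n .
$$

Apply (4) and Lemma 3 in the replica, with $\beta=1/e$. Some window has $\Psi(\theta)\ge(1-1/e)kn-n/2$. By Proposition 2, its ranking guarantees welfare at least
$$
\frac{(1-1/e)kn-n/2}{1+\varepsilon}.
$$
This holds for every $\varepsilon>0$, and there are finitely many rankings. So some ranking guarantees $(1-1/e)kn-n/2$. Dividing by $kn$ completes the proof. ∎
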